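\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{longtable}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ok}{\overline{k}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\ttheta}{\widetilde{\theta}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[$\Gamma$-values and $\zeta$-values by Mahler's method]{Geometric
Gamma values and zeta values by Mahler's method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chang, Papanikolas, and Yu determined all algebraic relations among
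the values of Thakur's geometric $\Gamma$-function at rational
arguments and the Carlitz $\zeta$-values.  We give a short elementary
proof of their theorem, based on the partial products and partial sums
that define these numbers.  It uses neither $t$-motives nor algebraic
groups, and it assumes no result from transcendence theory.  The
earlier theorems on $\Gamma$-values alone and on $\zeta$-values alone
are proved at the same time.
\end{abstract}

\maketitle

\section{Introduction: products and sums without motives}
Geometric $\Gamma$-values are products over monic polynomials, and
Carlitz $\zeta$-values are sums over the same set.  Both families are
related to the Carlitz period $\tpi$.  Chang, Papanikolas, and Yu
\cite{CPY} proved that they have nothing else in common, by realizing
them as periods of a $t$-motive and finding the dimension of its
Galois group.

Here we cut off the products and sums at degree $N$ and study the
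resulting sequences.  A dimension count shows that an algebraic
relation among their limits forces one among the sequences themselves.
We rule this out for the products by factoring them into primes, and
for the sums by evaluating an interpolating function at a few points.

\subsection{Geometric $\Gamma$-values}
Fix a power $q$ of a prime $p$.  Write $A := \FF_q[\theta]$ and
$k := \FF_q(\theta)$, and let $A_+$ consist of the monic polynomials.
We work in the completed algebraic closure $\CC_\infty$ of
$\FF_q((1/\theta))$, with $|\theta| = q$, and we write $\ok$ for the
algebraic closure of $k$ inside it.  After a choice of $\ttheta$ with
$\ttheta^{q-1} = -\theta$, the Carlitz period and Thakur's geometric
$\Gamma$-function are
\[
  \tpi := \theta\ttheta \prod_{i \geq 1} \bigl(1-\theta^{1-q^i}\bigr)^{-1},
  \qquad
  \Gamma(x) := \frac1x \prod_{a \in A_+} \Bigl(1+\frac xa\Bigr)^{-1}.
\]
The finite values of $\Gamma$ on $A$ lie in $k$.  For
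$r \in k \setminus A$, $a \in A$, and $g \in A_+$, Thakur's
translation, reflection, and multiplication formulas \cite{Thakur91}
imply that
\begin{equation} \label{E:GammaRel}
  \frac{\Gamma(r+a)}{\Gamma(r)}, \quad
  \prod_{\epsilon \in \FF_q^\times} \Gamma(\epsilon r), \quad
  \frac{1}{\Gamma(r)} \prod_{b \bmod g} \Gamma\Bigl(\frac{r+b}{g}\Bigr)
  \quad \text{lie in } \ok^\times \tpi^{\ZZ}.
\end{equation}
Throughout the paper $f \in A_+$ is a fixed polynomial of positive
degree, and
\[
  E_f := \ok\bigl(\tpi,\ \Gamma(r) \bigm|
  r \in \tfrac1f A \setminus (\{0\} \cup -A_+)\bigr), \qquad
  \rho := \frac{q-2}{q-1} \cdot \#(A/f)^\times.
\]
Transcendence and linear independence results for these values are due
to Thakur \cite{Thakur91}, Sinha \cite{Sinha}, and Brownawell and
Papanikolas \cite{BP}.  Their algebraic relations were determined in
2004.

\begin{theorem}[Anderson-Brownawell-Papanikolas {\cite[Cor.~1.2.2]{ABP}}]
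\label{T:ABP}
The field $E_f$ has transcendence degree $1+\rho$ over $\ok$.
\end{theorem}

\subsection{Carlitz $\zeta$-values}
For $n \geq 1$ put $\zeta_C(n) := \sum_{a \in A_+} a^{-n}$.  These
numbers satisfy the Frobenius relations and the Euler-Carlitz
relations \cite{Carlitz}:
\begin{equation} \label{E:ZetaRel}
  \zeta_C(pn) = \zeta_C(n)^p, \qquad
  \zeta_C(n) \in k\tpi^n \ \text{ if } (q-1) \mid n.
\end{equation}
Fix $s \geq 1$.  By \eqref{E:ZetaRel}, the values
$\zeta_C(1), \dots, \zeta_C(s)$ lie in the field generated over $k$ by
$\tpi$ and the values indexed by
\[
  U(s) := \{ 1 \leq n \leq s \mid p \nmid n,\ (q-1) \nmid n \}.
\]
Yu \cite{Yu91,Yu97} proved that $\zeta$-values are transcendental and
found their linear relations.  With Chang he later showed that
\eqref{E:ZetaRel} accounts for every algebraic relation.

\begin{theorem}[Chang-Yu \cite{ChangYu}] \label{T:CY}
The numbers $\tpi$ and $\zeta_C(n)$, $n \in U(s)$, are algebraically
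independent over $\ok$.
\end{theorem}

\subsection{The two families together}
Our purpose is to give a new proof of the following result.

\begin{theorem}[Chang-Papanikolas-Yu \cite{CPY}] \label{T:Main}
For every $f \in A_+$ of positive degree and every $s \geq 1$, the
field $E_f(\zeta_C(1), \dots, \zeta_C(s))$ has transcendence degree
\[
  1 + \frac{q-2}{q-1} \cdot \#(A/f)^\times + s
  - \Bigl\lfloor \frac sp \Bigr\rfloor
  - \Bigl\lfloor \frac{s}{q-1} \Bigr\rfloor
  + \Bigl\lfloor \frac{s}{p(q-1)} \Bigr\rfloor
\]
over $\ok$.
\end{theorem}

The proof in \cite{CPY} starts from Theorem~\ref{T:ABP}, the
$t$-motives built on cyclotomic curves in \cite{ABP}, and the Galois
group computed in \cite{ChangYu}.  It combines them through
Papanikolas's Tannakian theory \cite{Papanikolas}, which in turn rests
on the linear independence criterion of \cite{ABP}.  We use none of
these.  The relations \eqref{E:GammaRel} and \eqref{E:ZetaRel} give
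the upper bound.  For the lower bound we quote three classical facts:
Carlitz's polynomial identity \eqref{E:Carlitz}, Dirichlet's theorem
for $A$, and the non-vanishing of $L(0,\chi)$ for odd characters.

The only Diophantine step is Proposition~\ref{P:Transfer}.  In
\S\ref{S:Gamma} and \S\ref{S:Zeta} we interpolate the partial products
and partial sums by functions on a disc, and we show that these
functions are algebraically independent.  Theorem~\ref{T:Main} is
deduced in \S\ref{S:Main}, along with Theorems~\ref{T:ABP}
and~\ref{T:CY}.

\begin{remark}
The argument is a form of Mahler's method, whose use for $\tpi$ and
for Carlitz logarithms is due to Denis (see \cite{Denis}).  The
closest earlier works are Pellarin's survey \cite{Pellarin}, which
contains an elementary proof of Theorem~\ref{T:CY}, and Estienne's
proof \cite{Estienne} of Papanikolas's theorem on Carlitz logarithms.
Estienne, following Adam and Denis, allows Mahler equations with
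algebraic coefficients, as we do.  He relies on a version of
Fernandes's analogue \cite{Fernandes} of Nishioka's theorem.  We know
of no earlier proof of Theorem~\ref{T:ABP} or Theorem~\ref{T:Main} by
Mahler's method.  The sources of individual steps are indicated where
they occur.
\end{remark}

\section{Sequences and functions on the disc}

\subsection{Notation and preliminaries}\

\begin{longtable}{p{0.4truein}@{\hspace{5pt}$=$\hspace{5pt}}p{4.1truein}}
$\cO$ & the ring of series in $\CC_\infty[[z]]$ that converge for $|z|<1$.\\
$\cO_K$ & $\cO \cap K[[z]]$, for a subfield $K$ of $\CC_\infty$.\\
$\cM$ & the fraction field of $\cO$.\\
$F$ & the field of elements of $\cM$ algebraic over $\CC_\infty(z)$.\\
$\sigma$ & the endomorphism $\varphi(z) \mapsto \varphi(z^q)$ of $\cM$; it maps $F$ into $F$.\\
$z_N$ & $\ttheta^{-q^N}$, for $N \in \ZZ$; thus $(\sigma\varphi)(z_N) = \varphi(z_{N+1})$.\\
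$t$ & $-z^{1-q}$; thus $\sigma t = t^q$ and $t(z_N) = \theta^{q^N}$.
\end{longtable}

Laurent expansion at $0$ shows that $\sigma$ fixes only the constants,
and that a non-zero element of $\cM$ has neither a zero nor a pole at
$z_N$ when $N$ is large.  An element of $F$ has only finitely many
poles, since it becomes integral over $\CC_\infty[z]$ on
multiplication by a non-zero polynomial.  If $\varphi \in z\cO_K$,
then $\sum_{d \geq 0} \sigma^d\varphi$ and
$\prod_{d \geq 0} (1+\sigma^d\varphi)$ converge both $z$-adically and
uniformly on every smaller disc, so they belong to $\cO_K$.

Let $K \subset \ok$ be a finite extension of $k$.  The \emph{height}
$h(\beta)$ of $\beta \in K$ is the degree of its divisor of poles.
For a fixed polynomial $E$ over $K$ of total degree at most $M$,
counting poles gives
\begin{equation} \label{E:Height}
  h\bigl(E(\beta_0, \dots, \beta_m)\bigr) \leq M \sum_i h(\beta_i) + O(1).
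\end{equation}
A non-zero $\beta$ has as many zeros as poles.  Hence
$h(1/\beta) = h(\beta)$, and we have Liouville's inequality
\begin{equation} \label{E:Liouville}
  -h(\beta) \leq \log_q |\beta| \leq h(\beta).
\end{equation}
Call a sequence $(\beta_N)_{N \geq 0}$ in $K$ \emph{moderate} if
$h(\beta_N) = O(q^N)$.  Enlarging $K$ does not affect this notion.
The height of a sum or product is at most the sum of the heights, so
the partial sums and partial products of a moderate sequence are again
moderate.

\subsection{From analytic relations to algebraic relations}
The next proposition follows the classical scheme of Mahler and Kubota
\cite{Kubota}, in which the auxiliary polynomial involves extra
variables; see also Adamczewski and Faverjon \cite{AF}.  We ask for
much less than the general theorems of \cite{AF,Fernandes} provide,
and one dimension count is enough.

\begin{proposition} \label{P:Transfer}
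Let $K \subset \ok$ be a finite extension of $k(\ttheta)$, and let
$(y_N)$ be a sequence in $K^m$ with moderate coordinates.  Suppose
that a non-zero $G \in \cO_K[Y_1, \dots, Y_m]$ satisfies
$G(z_N,y_N) = 0$ for all large $N$.  Then there is a non-zero
polynomial $E \in K[z,Y_1, \dots, Y_m]$ with $E(z_N,y_N) = 0$ for all
large $N$.
\end{proposition}

\begin{proof}
After dividing by a power of $z$ we have $G(0,Y) \neq 0$.  Let
$\delta$ be the total degree of $G$ in $Y$.  Choose $c$ with
$h(z_N) + \sum_i h(y_{N,i}) \leq cq^N$ for all $N \geq 0$, and choose
an integer $\lambda > 2c(q-1)$.

Given $M \geq \delta$, let $V_j$ be the $K$-vector space of
polynomials in $Y$ of total degree at most $j$ with coefficients in
$K[z]/(z^{\lambda M})$.  Multiplication by $G$ maps $V_{M-\delta}$
injectively to $V_M$, as one sees from the terms of lowest order
in~$z$.  Its cokernel therefore has dimension
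\[
  \lambda M \left( \binom{M+m}{m} - \binom{M-\delta+m}{m} \right) = O(M^m).
\]
The polynomials in $K[z,Y]$ of total degree at most $M$ form a space
of dimension at least $M^{m+1}/(m+1)!$.  So we can fix a large $M$ and
a non-zero $E$ in this space whose image in the cokernel is zero.
That is,
\[
  E = GH + z^{\lambda M} R,
\]
where $H \in K[z,Y]$, and $R \in \cO_K[Y]$ has total degree at most
$M$ in $Y$.

Put $\beta_N := E(z_N,y_N)$, which equals $z_N^{\lambda M}R(z_N,y_N)$
for large $N$.  The coefficients of $R$ are bounded near $z=0$, and
$\log_q |y_{N,i}| \leq cq^N$.  Together with \eqref{E:Height} this
gives, as $N \to \infty$,
\[
  \log_q |\beta_N| \leq \Bigl(c - \frac{\lambda}{q-1}\Bigr) Mq^N + O(1),
  \qquad h(\beta_N) \leq cMq^N + O(1).
\]
By the choice of $\lambda$, inequality \eqref{E:Liouville} forces
$\beta_N = 0$ for all large $N$.
\end{proof}

\subsection{Carlitz theory}
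Put $D_i := \prod_{j=0}^{i-1} (\theta^{q^i} - \theta^{q^j})$ and
$L_i := \prod_{j=1}^{i} (\theta - \theta^{q^j})$.  Carlitz's identity
(\cite{Carlitz}, \cite[\S 3.1]{Goss}) states that for $N \geq 0$,
\begin{equation} \label{E:Carlitz}
  \prod_{\substack{a \in A_+ \\ \deg a = N}} \Bigl(1 + \frac xa\Bigr)
  = 1 + \Psi_N(x), \qquad
  \Psi_N(x) := \sum_{i=0}^N \frac{x^{q^i}}{D_i L_{N-i}^{q^i}}.
\end{equation}
The polynomial $\Psi_N$ is $\FF_q$-linear, and for $N \geq 1$ we have
\begin{equation} \label{E:PsiRec}
  \Psi_N(1) = 0, \qquad
  \Psi_N(\theta x) - \theta^{q^N} \Psi_N(x) = \Psi_{N-1}(x).
\end{equation}
The first formula holds because $a \mapsto a+1$ permutes the monic
polynomials of degree $N$.  The second follows by comparing
coefficients.

The sequence $L_N$ is interpolated by a normalization of Denis's
product,
\[
  \Omega := -z^q \prod_{i \geq 1} \bigl(1 - \theta t^{-q^i}\bigr) \in \cO_k.
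\]
Indeed $\Omega = (\theta - t^q)\,\sigma\Omega$ and
$\Omega(z_0) = 1/\tpi$, so that
\begin{equation} \label{E:Omega}
  \Omega(z_N) = \frac{1}{\tpi L_N}, \qquad N \geq 0.
\end{equation}

\section{Special $\Gamma$-values and partial products} \label{S:Gamma}
Let $\cX := \{ x \in \frac1f A \mid 0 < |x| < 1 \}$.  For $x \in \cX$
we consider
\[
  P_N(x) := \prod_{\substack{a \in A_+ \\ \deg a < N}}
  \Bigl(1 + \frac xa\Bigr) = \prod_{d=0}^{N-1} \bigl(1 + \Psi_d(x)\bigr)
  \in k^\times.
\]
This sequence tends to $1/\Pi(x)$, where $\Pi(x) := x\Gamma(x)$.

\subsection{Interpolation of the products}
Anderson \cite{Anderson92} discovered that the numbers $\Psi_N(x)$ are
values of a single algebraic function (see also \cite[\S\S 5--6]{ABP}).
We need only the existence of such a function, and this follows
directly from \eqref{E:PsiRec}.

\begin{proposition} \label{P:Products}
There is a finite extension $K \subset \ok$ of $k(\ttheta)$ with the
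following property.  For each $x \in \cX$ the sequence $P_N(x)$ is
moderate, and there is a non-zero $u_x \in \cO_K$ such that
$\sigma u_x/u_x \in F$ and
\begin{equation} \label{E:u}
  u_x(z_N) = \frac{1}{\Pi(x) P_N(x)}, \qquad N \geq 0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell := \deg f$, and let $\bx$ be the column vector with entries
$\theta^i/f$, $0 \leq i < \ell$.  If $\Theta \in \Mat_\ell(\FF_q)$ is
the companion matrix of $f$, then $\theta\bx - \Theta\bx$ has entries
in $\FF_q$.  Applying $\Psi_N$ entrywise and using \eqref{E:PsiRec},
we find
\begin{equation} \label{E:VectorRec}
  \Psi_0(\bx) = \bx, \qquad
  \Psi_{N-1}(\bx) = \bigl(\Theta - \theta^{q^N}\bigr) \Psi_N(\bx).
\end{equation}
The matrix $\prod_{j=1}^N (\Theta - \theta^{q^j})$ is invertible over
$k$, and its entries are polynomials of degree $O(q^N)$.  So
\eqref{E:VectorRec} determines $\Psi_N(\bx)$, whose entries are
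moderate by Cramer's rule.

To interpolate this recursion, replace $\theta$ by $\Theta$ in the
definition of $\Omega$:
\[
  W := -z^q \prod_{i \geq 1} \bigl(1 - \Theta t^{-q^i}\bigr)
  \in \Mat_\ell(\FF_q[[z]]), \qquad W = (\Theta - t^q)\,\sigma W.
\]
On $\FF_q((z))$ the map $\sigma$ is the $q$-th power map.  Thus the
$\FF_q(z)$-span of the entries of $W$ is a finite-dimensional space
closed under $q$-th powers, and so these entries are algebraic over
$\FF_q(z)$.  Since $z_0$ is transcendental over $\FF_q$, the entries
of $W(z_0)$ are algebraic over $\FF_q(z_0) = k(\ttheta)$.  Let $K$ be
the extension they generate.

The matrix $W(z_0)$ is invertible, since $-z_0^{-q}W(z_0)$ differs
from the identity by entries of absolute value less than $1$.  The
vector $W(z)W(z_0)^{-1}\bx$ has entries in $z\cO_K \cap F$.  Its
values at the points $z_N$ satisfy \eqref{E:VectorRec}, so they are
the vectors $\Psi_N(\bx)$.

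Each $x \in \cX$ is an $\FF_q$-linear combination of the entries of
$\bx$.  Hence $\Psi_N(x)$ is moderate and equals $\psi_x(z_N)$ for
some $\psi_x \in z\cO_K \cap F$.  It follows that $P_N(x)$ is moderate
and that $u_x := \prod_{d \geq 0} (1 + \sigma^d\psi_x)$ has the
required properties.
\end{proof}

\subsection{Diamond brackets and odd characters}
The two lemmas in this subsection are standard character computations
for distributions (compare \cite{Kubert} and \cite[\S 6]{ABP}).  A
complex Dirichlet character of $A$ is \emph{odd} if it is non-trivial
on $\FF_q^\times$.  The group $\Delta := (A/f)^\times$ has exactly
$\rho$ odd characters.  We use two facts from
\cite[Chs.~4, 9]{Rosen}.
\begin{itemize}
\item Every class in $\Delta$ contains infinitely many monic primes
(Dirichlet's theorem).
\item If $\chi$ is odd and primitive of conductor $g$, then
\[
  L(0,\chi) = \sum_{a \in A_+,\ \deg a < \deg g} \chi(a) \neq 0.
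\]
By the functional equation, this is equivalent to the inequality
$L(1,\overline{\chi}) \neq 0$ on which Dirichlet's theorem rests.
\end{itemize}

For $x \in \frac1f A$, Thakur's \emph{diamond bracket}
$\langle x \rangle$ is $1$ if the remainder of $fx$ on division by $f$
is monic, and $0$ otherwise.  Define a function $B_x$ on $\Delta$ by
$B_x(a) := \langle ax \rangle$.  It depends only on $x$ modulo $A$.

\begin{lemma} \label{L:Rank}
There are $x_1, \dots, x_\rho \in \cX$ for which the functions
$1, B_{x_1}, \dots, B_{x_\rho}$ are linearly independent over $\CC$.
\end{lemma}

\begin{proof}
Let $\chi$ be an odd primitive character with monic conductor
$g \mid f$.  Then
\[
  \sum_{b \in \Delta} \chi(b) B_{b/g}
  = \overline{\chi} \sum_{b \in \Delta} \chi(b) \langle b/g \rangle
  = \frac{\#\Delta}{\#(A/g)^\times}\, L(0,\chi)\, \overline{\chi}.
\]
So the span of $1$ and the $B_x$ contains all odd characters as well
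as the trivial one, and its dimension is at least $1+\rho$.
\end{proof}

\begin{lemma} \label{L:Upper}
The transcendence degree of $E_f$ over $\ok$ is at most $1+\rho$.
\end{lemma}

\begin{proof}
For $r \in \frac1f A \setminus A$, let $\gamma(r)$ be the image of
$\Gamma(r)$ in the vector space
$\CC \otimes_\ZZ (\CC_\infty^\times/\ok^\times\tpi^\ZZ)$.  It suffices
to show that these vectors span a space of dimension at most $\rho$.
By translation, $\gamma(r)$ depends only on $r$ modulo $A$.  By
Fourier inversion, the same space is spanned by the vectors
\[
  \gamma(\chi,g) := \sum_{a \in (A/g)^\times} \chi(a)\gamma(a/g),
\]
where $g \neq 1$ is a monic divisor of $f$ and $\chi$ is a character
modulo $g$.  By reflection, $\gamma(\chi,g) = 0$ unless $\chi$ is odd.
If $v$ is a monic prime with $gv \mid f$, the multiplication formula
gives
\[
  \gamma(\chi,g)
  = \sum_{\substack{b \bmod gv \\ (b,g)=1}} \chi(b)\,
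    \gamma\Bigl(\frac{b}{gv}\Bigr)
  = \gamma(\chi,gv) + \chi(v)\gamma(\chi,g),
\]
where $\chi(v) = 0$ if $v \mid g$.  So the space is spanned by the
$\rho$ vectors $\gamma(\chi,g)$ in which $\chi$ is odd and $g$ is its
conductor.
\end{proof}

\subsection{Independence of the products}
Fix $x_1, \dots, x_\rho$ as in Lemma~\ref{L:Rank}, and write
$u_i := u_{x_i}$.  The brackets can be read off from the prime
factorization of the partial products.  This takes the place of the
divisor computation on cyclotomic curves in \cite{Anderson92,ABP}.

\begin{lemma} \label{L:Factor}
Let $j \geq 0$, let $v$ be a monic prime of degree $e > j + \deg f$,
and put $N := e+j$.  Then for $x \in \cX$,
\[
  \ord_v L_N = 1, \qquad \ord_v P_N(x) = B_x(v^{-1}),
\]
where $v^{-1}$ is the inverse of $v$ in $\Delta$.
\end{lemma}

\begin{proof}
The squarefree polynomial $\theta - \theta^{q^i}$ is divisible by $v$
exactly when $e \mid i$.  Since $e \leq N < 2e$, the first formula
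follows.

Write $x = b/f$, so that $P_N(x) = \prod_a (af+b)/(af)$.  Each
numerator and denominator has degree less than $2e$, and so is
divisible by $v$ at most once.  The monic $a$ of any given degree
$d \geq e$ are equidistributed modulo $v$, so their contributions
cancel.  If $\deg a < e$, then $v \nmid af$.  The monic $a$ of degree
less than $e$ with $v \mid af+b$ correspond bijectively, through
$af+b = cv$, to the monic $c$ with $\deg c < \deg f$ and
$cv \equiv b \pmod f$.  The number of such $c$ is $B_x(v^{-1})$.
\end{proof}

\begin{proposition} \label{P:GammaIndep}
The functions $\Omega, u_1, \dots, u_\rho$ are algebraically
independent over $F$.
\end{proposition}

\begin{proof}
Suppose not.  Take a non-trivial $F$-linear relation among distinct
Laurent monomials in these functions with as few terms as possible,
and divide so that one term is $1$.  The operator $\sigma - 1$ kills
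that term and multiplies each of the others by an element of $F$.  By
minimality it kills them all, so every term is constant.  Thus $F$
contains a monomial
$\varphi = \Omega^{m_0} u_1^{m_1} \cdots u_\rho^{m_\rho}$ whose
exponents are not all zero.

By \eqref{E:Omega} and \eqref{E:u},
\[
  c_N := \frac{\varphi(z_0)}{\varphi(z_N)}
  = L_N^{m_0} \prod_{i=1}^\rho P_N(x_i)^{m_i} \in k^\times.
\]
Since $\varphi$ is algebraic over $\CC_\infty(t)$, there are
$b_0, \dots, b_r \in \CC_\infty[t]$, not all zero, with
\begin{equation} \label{E:cN}
  \sum_{i=0}^r b_i\bigl(\theta^{q^N}\bigr) c_N^i = 0, \qquad N \geq 0.
\end{equation}
Applying a suitable $k$-linear map $\CC_\infty \to k$ and clearing
denominators, we may assume that $b_i \in A[t]$.  As $c_N \neq 0$, we
may also assume that $b_0b_r \neq 0$.  Fix $j \geq 0$ with
$(b_0b_r)(\theta^{q^j}) \neq 0$.

Let $v$ be a monic prime of sufficiently large degree, and take
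$N = \deg v + j$.  Then $\theta^{q^N} \equiv \theta^{q^j} \pmod v$, so
the first and last coefficients in \eqref{E:cN} are prime to $v$.
Therefore $c_N$ is a unit at $v$, and Lemma~\ref{L:Factor} gives
\[
  0 = \ord_v c_N = m_0 + \sum_{i=1}^\rho m_i B_{x_i}(v^{-1}).
\]
By Dirichlet's theorem $v^{-1}$ can be any element of $\Delta$.  This
contradicts the choice of $x_1, \dots, x_\rho$.
\end{proof}

\section{Carlitz $\zeta$-values and partial sums} \label{S:Zeta}
Let $S_d(n)$ be the sum of $a^{-n}$ over the monic $a$ of degree $d$,
and put $\zeta_{<N}(n) := \sum_{d=0}^{N-1} S_d(n)$.

\subsection{Interpolation of the sums}
We recall the computation of Anderson and Thakur \cite{AT}.  Set
$\kappa_i(t) := D_i^{-1} \prod_{j=1}^i (\theta^{q^i} - t^{q^j})$.
Then $\kappa_i(\theta^{q^N})$ equals $(L_N/L_{N-i})^{q^i}/D_i$ for
$i \leq N$ and vanishes for $i > N$.  Substituting $-L_Nx$ for $x$ in
\eqref{E:Carlitz} and taking the logarithmic derivative, we obtain
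\[
  \sum_{n \geq 1} L_N^n S_N(n) x^{n-1} = \frac{1}{1 - \Psi_N(L_Nx)}
  = \Bigl(1 - \sum_{i \geq 0} \kappa_i\bigl(\theta^{q^N}\bigr) x^{q^i}\Bigr)^{-1}.
\]
Let $H_n \in k[t]$ be the coefficient of $x^{n-1}$ in
$(1 - \sum_i \kappa_i(t)x^{q^i})^{-1}$.  Then
$S_N(n) = H_n(\theta^{q^N})/L_N^n$.  In particular, the sequence
$\zeta_{<N}(n)$ is moderate.

At $z=0$ the function $\kappa_i(t)$ has a pole of order at most
$q \cdot q^i$, so $H_n(t)$ has a pole of order at most $q(n-1)$.  Thus
$H_n\Omega^n \in z\cO_k$, and we can define
\[
  T_n := \sum_{d \geq 0} \sigma^d(H_n\Omega^n) \in \cO_k, \qquad
  T_n - \sigma T_n = H_n\Omega^n.
\]
By \eqref{E:Omega}, the value of $H_n\Omega^n$ at $z_d$ is
$S_d(n)/\tpi^n$ for $d \geq 0$.  Hence
\begin{equation} \label{E:T}
  \zeta_C(n) = \zeta_{<N}(n) + \tpi^n T_n(z_N), \qquad N \geq 0.
\end{equation}
We also need the points $z_{-j}$ with $j \geq 1$.  They are zeros of
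$\Omega$, so $T_n(z_{-j}) = T_n(z_0)$.  For
$\epsilon \in \FF_q^\times$, the substitution $z \mapsto \epsilon z$
commutes with $\sigma$, fixes $t$, and multiplies $\Omega$ by
$\epsilon$.  Therefore
\begin{equation} \label{E:Zeros}
  \Omega(\epsilon z_{-j}) = 0, \qquad
  T_n(\epsilon z_{-j}) = \epsilon^n \zeta_C(n)/\tpi^n.
\end{equation}
Here $\zeta_C(n) \neq 0$, because $|\zeta_C(n) - 1| < 1$.

\subsection{Independence of the sums}
We reduce an algebraic relation to an additive one and then test it at
the zeros of $\Omega$.  The first step is an argument of
Ostrowski-Kolchin type, familiar in Mahler's method from
\cite{Kubota}.  Versions of both steps occur in the work on Carlitz
logarithms cited above; see in particular \cite{Estienne}.

\begin{proposition} \label{P:ZetaIndep}
The functions $T_n$, $n \in U(s)$, are algebraically independent over
$\Lambda := F(\Omega, u_1, \dots, u_\rho)$.
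\end{proposition}

\begin{proof}
Write $T := (T_n)$, $b := (H_n\Omega^n)$, and $X := (X_n)$, with $n$
running over $U(s)$.  We have $\sigma T = T - b$ and
$\sigma\Lambda \subseteq \Lambda$.  Suppose that $Q(T) = 0$ for some
non-zero $Q \in \Lambda[X]$.  Choose $Q$ with the least possible
leading monomial in the lexicographic order, and with leading
coefficient $1$.  Then $Q$ is the only polynomial over $\Lambda$ that
vanishes at $T$ and has this leading term.

Let $Q^\sigma$ be obtained by applying $\sigma$ to the coefficients.
Translation of the variables preserves leading terms, so uniqueness
gives $Q^\sigma(X-b) = Q(X)$.  This says that the coefficients of
$R(X) := Q(X+T)$ are fixed by $\sigma$, so $R \in \CC_\infty[X]$.  For
any vector $c$ over $\CC_\infty$, uniqueness now gives
$Q(X+c) - R(c) = Q(X)$, whence $R(X+c) = R(X) + R(c)$.  Thus $R$ is a
non-zero additive polynomial, $R = \sum_{n,i} c_{n,i} X_n^{p^i}$.  The
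element $w := R(T) = -R(-T) = -Q(0)$ lies in $\Lambda$, and
\begin{equation} \label{E:w}
  w - \sigma w = R(b) = \sum_{n,i} c_{n,i} H_n^{p^i} \Omega^{np^i}.
\end{equation}
The exponents $np^i$ are distinct, since $p \nmid n$.

By Proposition~\ref{P:GammaIndep}, we can expand $w$ as a formal
series in the field $F((u_1)) \cdots ((u_\rho))((\Omega))$.  The map
$\sigma$ multiplies each monomial in $\Omega, u_1, \dots, u_\rho$ by
an element of $F^\times$, so it acts on such expansions term by term.
Choose $n$ and $i$ with $c_{n,i} \neq 0$, and let $\varphi \in F$ be
the coefficient of the monomial $\Omega^{np^i}$ in $w$.  Comparing
terms in \eqref{E:w}, we obtain the identity
\[
  (1-\sigma)\bigl(\varphi\,\Omega^{np^i}\bigr)
  = c_{n,i} (H_n\Omega^n)^{p^i}
  = (1-\sigma)\bigl(c_{n,i} T_n^{p^i}\bigr)
\]
in $\cM$.  Hence $c_{n,i}T_n^{p^i} - \varphi\,\Omega^{np^i}$ is
constant.  Evaluate it at the points $\epsilon z_{-j}$, with $j$ so
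large that none of them is a pole of $\varphi$.  By \eqref{E:Zeros},
$\epsilon^n$ is independent of $\epsilon \in \FF_q^\times$.  So
$(q-1) \mid n$, contrary to $n \in U(s)$.
\end{proof}

\section{Algebraic independence of the special values} \label{S:Main}

\subsection{The main theorem}
It remains to pass from the functions to the numbers.

\begin{theorem} \label{T:Basis}
Let $x_1, \dots, x_\rho$ be as in Lemma~\ref{L:Rank}.  Then the
numbers
\[
  \tpi, \qquad \Gamma(x_1), \dots, \Gamma(x_\rho), \qquad
  \zeta_C(n) \quad (n \in U(s))
\]
are algebraically independent over $\ok$.
\end{theorem}

\begin{proof}
Below, $i$ runs over $1, \dots, \rho$ and $n$ runs over $U(s)$.  If
the theorem fails, then some non-zero polynomial $J$ over $k$ vanishes
at $\bigl(\tpi, (1/\Pi(x_i))_i, (\zeta_C(n))_n\bigr)$.  Take $K$ as in
Proposition~\ref{P:Products}, introduce variables $Y_0$, $Y_i$, $Z_n$,
and put
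\[
  G := \Omega^\nu J\bigl(Y_0/\Omega,\ (u_iY_i)_i,\
  (Z_n + T_nY_0^n/\Omega^n)_n\bigr),
\]
with $\nu$ so large that $G$ has coefficients in $\cO_K$.  This change
of variables is triangular and invertible over $\cM$, so $G \neq 0$.
The sequence
\[
  y_N := \bigl(1/L_N,\ (P_N(x_i))_i,\ (\zeta_{<N}(n))_n\bigr)
\]
has moderate coordinates, and $G(z_N,y_N) = 0$ by \eqref{E:Omega},
\eqref{E:u}, and \eqref{E:T}.  Proposition~\ref{P:Transfer} provides a
non-zero polynomial $E$ with $E(z_N,y_N) = 0$ for all large $N$.

The same three formulas show that $y_N = \eta(z_N)$, where
\[
  \eta := \bigl(\tpi\Omega,\ (\Pi(x_i)^{-1}u_i^{-1})_i,\
  (\zeta_C(n) - \tpi^nT_n)_n\bigr).
\]
So $E(z,\eta) \in \cM$ vanishes at $z_N$ for all large $N$, and it is
therefore zero.  But the coordinates of $\eta$ are algebraically
independent over $\CC_\infty(z)$ by Propositions~\ref{P:GammaIndep}
and~\ref{P:ZetaIndep}, a contradiction.
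\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
The transcendence degree is at least $1 + \rho + \#U(s)$ by
Theorem~\ref{T:Basis}.  It is at most this number by
Lemma~\ref{L:Upper} and \eqref{E:ZetaRel}.  Since $p$ and $q-1$ are
coprime, inclusion-exclusion gives
\[
  \#U(s) = s - \lfloor s/p \rfloor - \lfloor s/(q-1) \rfloor
  + \lfloor s/(p(q-1)) \rfloor. \qedhere
\]
\end{proof}

Theorem~\ref{T:Basis} also contains Theorem~\ref{T:CY}, and together
with Lemma~\ref{L:Upper} it gives Theorem~\ref{T:ABP}.

\end{document}
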